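\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Fay's identity before and after the ultra-discrete limit]
{Fay's trisecant identity on metric graphs before and after the ultra-discrete limit}
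\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Fay's trisecant identity for the theta series of an
arbitrary metric graph, valid for every value of the parameter $\ve>0$ of the
ultra-discrete limit. The vector of the three Fay terms lies in a cone with
three explicit generators, determined by the largest distances between disjoint
paths joining the four points. The cone is optimal. At $\ve=0$ we obtain the
exact maximal defect of the tropical Fay identity, and a necessary and
sufficient condition for that identity to hold. Under this condition it holds
for all $\ve$ with an error smaller than $\ve\log2$, whatever the genus.
\end{abstract}

\keywords{tropical geometry, Riemann's theta function, Fay's trisecant identity,
disjoint paths, loop-erased walk}

\maketitle

\section{Introduction}

\subsection{Background and main results}

Fay's trisecant identity \cite{Fay} is a linear relation among three products of
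theta functions attached to four points of a compact Riemann surface. Inoue and
Takenawa \cite[Theorem 2.4]{IT} gave a piecewise-linear counterpart of the shape
\begin{equation}\label{tropfay}
 F_i=\min[F_{i+1},F_{i+2}]
\end{equation}
for a family of hyperelliptic tropical curves, and used it to solve the
ultra-discrete periodic Toda lattice. Inoue and Iwao \cite{II} carried the
statement over to smooth plane tropical curves. In both papers a sign rule
selects the index $i\in\Z/3\Z$. Recently George \cite[Theorem 7.2]{George}
proved a version without signs for planar tropical curves, when the four points
lie on the outer face. These results come from degenerating Riemann surfaces.
They concern planar graphs, and they describe only the ultra-discrete limit
(UD-limit) $\ve\to0$.

We show that a relation of Fay type holds before the limit is taken, on every
metric graph $\Gamma$. Let $g$ be the genus of $\Gamma$ and $K$ its period
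matrix. For $\bZ\in\R^g$ and $\ve>0$ put
\begin{equation}\label{theta}
 \theta_\ve(\bZ)=\sum_{\bm\in\Z^g}
 \exp\Bigl\{-\frac1\ve\Bigl(\frac12\bm K\bm^{\bot}+\bm\bZ^{\bot}\Bigr)\Bigr\},
 \qquad \Theta_\ve=-\ve\log\theta_\ve .
\end{equation}
This is Riemann's theta function for the matrix $\sqrt{-1}K/2\pi\ve$, which is
not assumed to come from a Riemann surface. For points $P_1,\dots,P_4$ of the
universal cover of $\Gamma$, the three Fay terms are
\begin{equation}\label{F}
\begin{split}
 F_1^\ve&=\Theta_\ve\Bigl(\bZ+\int_{P_1}^{P_3}\Bigr)
   +\Theta_\ve\Bigl(\bZ+\int_{P_2}^{P_4}\Bigr)+E(P_3,P_2)+E(P_1,P_4),\\
 F_2^\ve&=\Theta_\ve\Bigl(\bZ+\int_{P_2}^{P_3}\Bigr)
   +\Theta_\ve\Bigl(\bZ+\int_{P_1}^{P_4}\Bigr)+E(P_3,P_1)+E(P_4,P_2),\\
 F_3^\ve&=\Theta_\ve\Bigl(\bZ+\int_{P_1+P_2}^{P_3+P_4}\Bigr)
   +\Theta_\ve(\bZ)+E(P_4,P_3)+E(P_1,P_2),
\end{split}
\end{equation}
where $E$ is the tropical prime form \eqref{prime}. Let $\delta_i$ be the largest
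distance in $\Gamma$ between a path from $P_i$ to $P_4$ and a path joining the
other two points. Our main result (Theorem~\ref{main}) is that there are always
$c_1,c_2,c_3\geq0$ with
\begin{equation}\label{mainid}
 \e^{-F_i^\ve/\ve}=\e^{-\delta_i/\ve}c_i+c_{i+1}+c_{i+2}
 \qquad(i\in\Z/3\Z).
\end{equation}
In particular
\begin{equation}\label{twosided}
 -\ve\log2<F_i^\ve-\min[F_{i+1}^\ve,F_{i+2}^\ve]\leq\delta_i .
\end{equation}
These bounds do not involve the genus, although $\Theta_\ve$ itself can differ
from its limit by $g\ve\log2$ or more. Both \eqref{mainid} and \eqref{twosided}
are optimal (Proposition~\ref{optimal}).

For the limits $F_i$ of $F_i^\ve$ we obtain, on every $\Gamma$,
\begin{equation}\label{defect}
 \max_{\bZ\in\R^g}\bigl(F_i-\min[F_{i+1},F_{i+2}]\bigr)=\delta_i ,
\end{equation}
and \eqref{tropfay} holds for all $\bZ$ exactly when $\delta_i=0$
(Theorem~\ref{limit}). This contains the planar case, where two paths with
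interlacing ends on a face must meet. On graphs without bridges we also decide
when \eqref{tropfay} holds in the form used in \cite{IT,II}, where a theta
function with characteristic replaces $E$ (Theorem~\ref{betathm}). The sign rule
of those papers turns out to need an additional hypothesis
(Example~\ref{counter}); the Toda equation derived in \cite{IT} is not affected.
For $2k$ points we find all linear inequalities among the multisecant terms that
hold on all graphs (Theorem~\ref{multi}). The refinement by the constants
$\delta_i$ is proved for four points only.

The proof approximates theta series by numbers of orientations of multigraphs.
The expansion of such numbers over pairings is known \cite{MW}, and Cai, Liu and
Lu \cite{CLL} used it to prove a triangle inequality for the six-vertex model.
An expansion of this kind gives the lower bound in \eqref{twosided}. For $\bZ=0$
and $i=3$ that bound is a Gaussian inequality for the Villain model (compare
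\cite{Bricmont}), and at $\ve=0$ it reflects the exchange property of minimum
cost flows \cite{Murota}. The main work lies in the upper bound and in
\eqref{mainid}. There we combine the loop-erasure methods of Fomin \cite{Fomin}
and Wilson \cite{Wilson} with a new estimate for the crossings between two
disjoint paths (Proposition~\ref{crossing}). Crossings between two vertices
appear in the work of van Engelenburg and Lis on the XY model \cite{EL}.

\subsection{Metric graphs}

Throughout, $\Gamma$ is a compact connected metric graph with distance $d$. We
use the same letter for a point of the universal cover and for its image in
$\Gamma$. Marked points may coincide. We fix a finite simple graph $H=(V,\cE)$
with edge lengths $\ell_e>0$ which realizes $\Gamma$ and has the marked points
among its vertices. After orienting the edges, a chain is a vector
$y\in\R^{\cE}$. Its boundary is written $\partial y$, and
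$$
 \langle y,y'\rangle=\sum_e\ell_ey_ey'_e,\qquad \|y\|^2=\langle y,y\rangle .
$$
A basis $B_1,\dots,B_g$ identifies $\Lambda=H_1(\Gamma,\Z)$ with $\Z^g$. As in
\cite{MZ}, set $K_{ij}=\langle B_i,B_j\rangle$ and
$\eta(y)=(\langle y,B_j\rangle)_{j}\in\R^g$. The path between two points $P,Q$
of the universal cover projects to an integral chain $\Gamma_P^Q$. We put
\begin{equation}\label{prime}
 \int_P^Q=\eta(\Gamma_P^Q),\qquad E(P,Q)=-\frac12\|\Gamma_P^Q\|^2,
\end{equation}
and $\int_{P_1+P_2}^{P_3+P_4}=\int_{P_1}^{P_3}+\int_{P_2}^{P_4}$. If the
projected path is simple, $-2E(P,Q)$ is its length (compare \cite{Tourkine}).

\begin{definition}\label{width}
A \emph{linkage of type $i$} is a pair $(\rho,\rho')$ of disjoint simple paths
in $\Gamma$, where $\rho$ joins $P_{i+1}$ to $P_{i+2}$ and $\rho'$ joins $P_i$ to
$P_4$. A path may be a single point. The \emph{width} $\delta_i$ is the maximum
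of $d(\rho,\rho')$ over these linkages, and is $0$ if there is none.
\end{definition}

\subsection{Content}

In \S2 we prove \eqref{mainid}, pass to the UD-limit, and compare the result
with the identities of \cite{IT}. Multisecants are treated in \S3. Both sections
rest on Theorem~\ref{key}, a statement about finite graphs whose proof occupies
Appendix~A.

\subsection{Notations}

Vectors are rows and $\bot$ denotes transposition. Classes in $\Z/3\Z$ are
represented by $1,2,3$. The $\be_i$ are standard basis vectors, and
$\II=(1,1,1)$. A set $J$ of edges is identified with its indicator vector, and
$\ell(J)$ is its total length. The sign $\equiv$ means congruence modulo $2$.

\section{Fay's identity on a metric graph}

\subsection{The identity for positive $\ve$}

For $t\geq0$ put $\bv_i(t)=\II-(1-\e^{-t})\be_i\in\R^3$, and let
$\cC(t_1,t_2,t_3)$ be the convex cone spanned by
$\bv_1(t_1),\bv_2(t_2),\bv_3(t_3)$. It contains $\II$: either some $t_i$ is zero,
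or $\sum_i\bv_i(t_i)/(1-\e^{-t_i})$ is a positive multiple of $\II$. Hence
\begin{equation}\label{mono}
 \bv_i(t)\in\cC(t_1,t_2,t_3)\qquad(0\leq t\leq t_i).
\end{equation}

\begin{theorem}\label{main}
Let $\Gamma$ be a compact connected metric graph, and let $P_1,\dots,P_4$ be
points of its universal cover. For every $\ve>0$ and $\bZ\in\R^g$, the numbers
$f_i=\e^{-F_i^\ve/\ve}$ satisfy
$$
 (f_1,f_2,f_3)\in\cC(\delta_1/\ve,\delta_2/\ve,\delta_3/\ve).
$$
In other words \eqref{mainid} holds with some $c_1,c_2,c_3\geq0$. Consequently
\eqref{twosided} holds for each $i$.
\end{theorem}

\begin{remark}
When all widths are positive, membership in the cone is equivalent to the three
inequalities
$$
 \frac{f_i-f_{i+1}}{1-\e^{-\delta_{i+1}/\ve}}
 +\frac{f_i-f_{i+2}}{1-\e^{-\delta_{i+2}/\ve}}\leq f_i\qquad(i\in\Z/3\Z).
$$
Indeed, each is an equality on two generators and is strict on the third.
\end{remark}

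We prepare the proof for $2k$ points $P_1,\dots,P_{2k}$, $k\geq2$, in view of
\S3. The letter $A$ denotes a $k$-element subset of $\{1,\dots,2k\}$. For a
perfect matching $M$ of $\{1,\dots,2k\}$, we write $M\sim A$ if every pair of $M$
has exactly one element in $A$. For $k=2$ we put $A_i=\{i,4\}$. With any base
point $P_0$, set
$$
 y_A=\sum_{i\in A}\Gamma_{P_0}^{P_i}-\sum_{i\notin A}\Gamma_{P_0}^{P_i},
 \qquad\text{so that}\qquad
 \partial y_A=\sum_{i\in A}P_i-\sum_{i\notin A}P_i .
$$
The class of $y_A$ modulo $2$ does not depend on $A$.

Suppose that each edge $e$ is replaced by $n_e\geq1$ parallel edges. The number
of orientations of this multigraph with boundary $\partial y_A$ is
\begin{equation}\label{O}
 O(A)=\sum_{\substack{y\in\Z^{\cE},\ y\equiv n\\ \partial y=\partial y_A}}
 \ \prod_e\binom{n_e}{(n_e+y_e)/2}.
\end{equation}
Theorem~\ref{main} will be deduced from the following finite statement.

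\begin{theorem}\label{key}
Let $P_1,\dots,P_{2k}$ be distinct leaves of a finite connected simple graph $H$.
Let $n_e\geq1$ be multiplicities for which the vertices of odd degree are exactly
$P_1,\dots,P_{2k}$.

{\rm(i)} There are $\nu_M\geq0$ such that $O(A)=\sum_{M\sim A}\nu_M$ for all $A$.

{\rm(ii)} Let $k=2$, and let $\delta'_i$ be the widths of $H$ for the edge
lengths $\log(1+2/n_e)$. Then
$(O(A_1),O(A_2),O(A_3))\in\cC(\delta'_1,\delta'_2,\delta'_3)$.
\end{theorem}

Two lemmas lead from theta functions to the numbers $O(A)$. Define
\begin{equation}\label{h}
 h_A(\bZ)=\theta_\ve\bigl(\bZ+\tfrac12\eta(y_A)\bigr)\,
 \theta_\ve\bigl(\bZ-\tfrac12\eta(y_A)\bigr)\,\e^{-\|y_A\|^2/4\ve}.
\end{equation}
For $k=2$, expanding the squares gives
$$
 \tfrac14\|y_{A_i}\|^2=E(P_i,P_4)+E(P_{i+1},P_{i+2})
 -\tfrac12\sum_{a<b}E(P_a,P_b).
$$
Therefore
\begin{equation}\label{fh}
 f_i=\kappa\,h_{A_i}(\bZ'),\qquad \bZ'=\bZ+\frac12\int_{P_1+P_2}^{P_3+P_4},
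\end{equation}
where $\kappa=\exp\{-\sum_{a<b}E(P_a,P_b)/2\ve\}$ does not depend on $i$.

Call $J\subset\cE$ a \emph{join} if $\partial J\equiv\sum_iP_i$. Since every
cycle modulo $2$ lifts to $\Lambda$, the joins are the classes of $x+y_A$ with
$x\in\Lambda$. The first lemma is the classical addition formula, written in
terms of chains.

\begin{lemma}\label{addition}
We have $h_A(\bZ)=\sum_Ja_J(\bZ)w_J(A)$, where $J$ runs over the joins,
$$
 a_J(\bZ)=\sum_{\substack{x\in\Lambda\\ x+y_A\equiv J}}
 \e^{-(\|x\|^2/4+x\bZ^\bot)/\ve},\qquad
 w_J(A)=\sum_{\substack{y\in\Z^{\cE},\ y\equiv J\\ \partial y=\partial y_A}}
 \e^{-\|y\|^2/4\ve}.
$$
The coefficient $a_J(\bZ)$ is positive and independent of $A$.
\end{lemma}

\begin{proof}
Let $\bm,\bm'$ be the summation indices of the two series in \eqref{h}. Put
$x=\bm+\bm'$ and $y=\bm-\bm'+y_A$. As $\Lambda\cap2\Z^{\cE}=2\Lambda$, this is a
bijection onto the pairs $(x,y)\in\Lambda\times\Z^{\cE}$ with
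$\partial y=\partial y_A$ and $y\equiv x+y_A$. The corresponding term of $h_A$ is
$\exp\{-(\frac14\|x\|^2+x\bZ^\bot+\frac14\|y\|^2)/\ve\}$.
\end{proof}

We may attach a new edge of length $1$ at each $P_i$ and move $P_i$ to its free
end. Every chain in $w_J(A)$ then takes the value $\pm1$ on the new edges, so all
$w_J(A)$ are multiplied by the same constant. The widths do not change. In
statements about the vectors $w_J$ we may thus assume that the $P_i$ are distinct
leaves.

\begin{lemma}\label{approx}
Assume that the $P_i$ are distinct leaves, and fix a join $J$. For large $N$,
divide each edge $e$ into $N$ equal edges, and give them all a multiplicity
$n_e\equiv J_e$ with $|n_e-2\ve N/\ell_e|\leq1$. Let $O_N(A)$ be the number
\eqref{O} for the subdivided graph. There are $\kappa_N>0$ such that
$\kappa_NO_N(A)\to w_J(A)$ for all $A$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $b_e(s)=\binom{n_e}{(n_e+s)/2}=b_e(-s)$. A chain with boundary
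$\partial y_A$ is constant along each subdivided edge. Hence
$O_N(A)=\sum_y\prod_eb_e(y_e)^N$, summed over the same chains as $w_J(A)$. For
$0\leq s\leq n_e$ with $s\equiv n_e$,
$$
 \frac{b_e(s+2)}{b_e(s)}=\frac{1-t}{1+t}\leq\e^{-2t},\qquad t=\frac{s+1}{n_e+1}.
$$
Multiplying these inequalities, we get
$$
 \Bigl(\frac{b_e(y_e)}{b_e(J_e)}\Bigr)^N
 \leq\exp\Bigl\{-\frac{N(y_e^2-J_e)}{2(n_e+1)}\Bigr\}.
$$
For fixed $y_e$ the quotient of the two sides tends to $1$, because
$\log\frac{1-t}{1+t}+2t$ is of order $t^3$. Moreover
$N/(2n_e+2)\to\ell_e/4\ve$. Dominated convergence gives the claim with
$\kappa_N=\e^{-\ell(J)/4\ve}\prod_eb_e(J_e)^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{fh} and Lemma~\ref{addition}, it suffices to show that each vector
$(w_J(A_i))_i$ lies in the cone. We assume that the $P_i$ are distinct leaves.
Since $J$ is a join, Theorem~\ref{key}~(ii) applies to the graphs of
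Lemma~\ref{approx}, and gives
$$
 (\kappa_NO_N(A_i))_i=\sum_jc_{j,N}\,\bv_j(\delta'_{j,N}),\qquad c_{j,N}\geq0 .
$$
An edge of the subdivision of $e$ has length $\ell_e/N$ in $\Gamma$, while
$\log(1+2/n_e)=(1+o(1))\ell_e/N\ve$. Subdivision does not change the linkages, so
$\delta'_{j,N}\to\delta_j/\ve$. The $c_{j,N}$ are bounded, because the entries of
each $\bv_j(t)$ have sum at least $2$. Passing to a convergent subsequence
proves the first assertion.

From \eqref{mainid} we get
$f_i\geq\e^{-\delta_i/\ve}(c_1+c_2+c_3)\geq\e^{-\delta_i/\ve}\max[f_{i+1},f_{i+2}]$.
As the $c_j$ are not all zero, we also get
$f_i<f_{i+1}+f_{i+2}\leq2\max[f_{i+1},f_{i+2}]$. This is \eqref{twosided}.
\end{proof}

\subsection{The ultra-discrete limit}

As $\ve\to0$, the function $\Theta_\ve$ converges pointwise to the tropical theta
function
$$
 \Theta(\bZ)=\min_{\bm\in\Z^g}\bigl[\tfrac12\bm K\bm^\bot+\bm\bZ^\bot\bigr].
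$$
Let $F_i$ be defined by \eqref{F} with $\Theta$ in place of $\Theta_\ve$. Recall
that a bridge is an edge whose removal disconnects the graph.

\begin{theorem}\label{limit}
Let $\mathcal R\subset\R^3/\R\II$ be the set of values of $(F_1,F_2,F_3)$ for
$\bZ\in\R^g$.

{\rm(i)} The set $\mathcal R$ is contained in the tripod
$\bigcup_i[0,\delta_i]\,\be_i$, and \eqref{defect} holds for each $i$.

{\rm(ii)} The identity $F_i=\min[F_{i+1},F_{i+2}]$ holds for all $\bZ$ if and
only if every path from $P_i$ to $P_4$ in $\Gamma$ meets every path from
$P_{i+1}$ to $P_{i+2}$.

{\rm(iii)} If $\Gamma$ has no bridge, then $\mathcal R$ is the whole tripod.
\end{theorem}

\begin{proof}
The limit of \eqref{twosided} is $0\leq F_i-\min[F_{i+1},F_{i+2}]\leq\delta_i$
for all $i$. This says that $\mathcal R$ lies in the tripod.

Given a join $J$, choose $x^*\in\Lambda$ with $x^*+y_A\equiv J$, and choose $\bZ$
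so that $\bZ'=-\frac12\eta(x^*)$ in \eqref{fh}. Then
$\frac14\|x\|^2+x\bZ'^\bot=\frac14(\|x-x^*\|^2-\|x^*\|^2)$. Putting $\xi=x-x^*$
in Lemma~\ref{addition} and letting $\ve\to0$, we find that $F_i-\frac14\mu_i$ is
independent of $i$, where
$$
 \mu_i=\min\bigl\{\|\xi\|^2+\|y\|^2\ \big|\ \xi\in\Lambda,\ y\in\Z^{\cE},\
 \partial y=\partial y_{A_i},\ \xi+y\equiv J\bigr\}.
$$
On $J$ we have $\xi_e^2+y_e^2\geq1$. Thus $\mu_i\geq\ell(J)$, with equality if
$J$ has an orientation with boundary $\partial y_{A_i}$.

To prove \eqref{defect} we may assume $\delta_i>0$. Take $J=\rho\cup\rho'$ for a
linkage of type $i$ with $d(\rho,\rho')=\delta_i$. Then
$\mu_{i+1}=\mu_{i+2}=\ell(J)$. Let $(\xi,y)$ attain $\mu_i$. The function
$\varphi=\min[d(\,\cdot\,,\rho),\delta_i]$ is $1$-Lipschitz, vanishes on $\rho$
and equals $\delta_i$ on $\rho'$. Evaluating it on $\partial y$ gives
$2\delta_i\leq\sum_{e\notin J}\ell_e|y_e|$. For $e\notin J$ we have
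$\xi_e\equiv y_e$, hence $\xi_e^2+y_e^2\geq2|y_e|$. It follows that
$\mu_i\geq\ell(J)+4\delta_i$. This proves (i), and (ii) follows.

Suppose that there is no bridge. Every nonempty proper subset of $V$ is then
left by at least two edges, and $\partial y_{A_i}$ has degree between $-2$ and
$2$ on it. By the max-flow min-cut theorem there is $y\in\{0,\pm1\}^{\cE}$ with
$\partial y=\partial y_{A_i}$. Taking its support for $J$, we get a point $\bZ$
where $F_i$ is minimal among the three terms. So $\mathcal R$ is contained in no
set $(0,\delta_i]\,\be_i$. As $\mathcal R$ is connected, it contains the origin.
By (i) it contains the three ends of the tripod, and (iii) follows.
\end{proof}

\begin{remark}\label{planar}
If $\Gamma$ is planar and $P_1,P_3,P_2,P_4$ lie in this cyclic order on the
boundary of a face, then $\delta_3=0$. In this case (ii) is the identity of
\cite{George}, written there with differentials of the third kind. Planarity is
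not necessary: the condition $\delta_3=0$ persists when an edge is replaced by
any connected graph attached at two vertices. The graphs without a linkage of a
given type are classified by the two paths theorem \cite{Seymour,Thomassen}.
\end{remark}

\begin{proposition}\label{optimal}
{\rm(i)} Fix $\ve>0$ and $t_1,t_2,t_3>0$. Then $\cC(t_1/\ve,t_2/\ve,t_3/\ve)$ is
the smallest convex cone that contains $(f_1,f_2,f_3)$ for all marked graphs with
$\delta_j\leq t_j$ $(j=1,2,3)$.

{\rm(ii)} On any given marked graph, $\delta_i$ is the smallest constant for
which the upper bound in \eqref{twosided} holds for all $\ve$ and $\bZ$.

{\rm(iii)} For any given $\ve$, the constant $\log2$ in \eqref{twosided} is the
smallest one valid on all graphs.
\end{proposition}

\begin{proof}
(i) Take a segment of length $t_i$ with $P_i=P_4$ at one end and
$P_{i+1}=P_{i+2}$ at the other. Then $\delta_i=t_i$, the other widths vanish, and
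$(f_1,f_2,f_3)$ is proportional to $\bv_i(t_i/\ve)$.

(ii) This follows from \eqref{defect}.

(iii) Take a circle cut by $P_1,P_3,P_2,P_4$ into four arcs of length $l$. There
are two joins $J_1,J_2$, namely the linkages of types $1$ and $2$. As
$l\to\infty$, the vector $\e^{l/2\ve}(w_{J_j}(A_i))_i$ tends to $\II-\be_j$. The
shift $\bZ'\mapsto\bZ'+K/2$ inverts the ratio $a_{J_1}/a_{J_2}$, so this ratio
equals $1$ for some $\bZ'$. With that choice $(f_1:f_2:f_3)\to(1:1:2)$.
\end{proof}

\subsection{Theta functions with characteristic}

For $\beta\in\frac12\Z^g$ let
$$
 \Theta[\beta](\bZ)=\min_{\bm\in\Z^g}
 \bigl[\tfrac12(\bm+\beta)K(\bm+\beta)^\bot+(\bm+\beta)\bZ^\bot\bigr].
$$
The terms considered in \cite{IT,II} arise from $F_i$ on replacing each $E(P,Q)$
by $\Theta[\beta](\int_P^Q)$. We denote them by $F_i[\beta]$. Regard $\beta$ as a
cycle, and let $\Gamma_\beta$ be the union of the edges on which it is not an
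integer. Every vertex has even degree in $\Gamma_\beta$. Let $d_\beta$ be the
pseudo-distance on $\Gamma$ obtained by giving these edges length zero.

\begin{lemma}\label{char}
We have
$\Theta[\beta](\int_P^Q)=E(P,Q)+\frac12d_\beta(P,Q)+\frac18\ell(\Gamma_\beta)$.
\end{lemma}

\begin{proof}
Completing the square, the left side becomes $E(P,Q)+\frac12\min\|y\|^2$, where
$y\in\beta+\Z^{\cE}$ and $\partial y=Q-P$. On $\Gamma_\beta$ we have
$y_e^2\geq\frac14$, and elsewhere $y_e^2\geq|y_e|$. Evaluating
$d_\beta(P,\cdot\,)$ on $\partial y$ gives
$d_\beta(P,Q)\leq\sum_{e\notin\Gamma_\beta}\ell_e|y_e|$. Hence
$\|y\|^2\geq\frac14\ell(\Gamma_\beta)+d_\beta(P,Q)$.

To attain this bound, choose a simple $d_\beta$-shortest path from $P$ to $Q$
whose intersection with each component of $\Gamma_\beta$ is connected or empty.
Outside $\Gamma_\beta$, let $y$ be this path. On each component take one half of
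an Euler circuit. If the path enters and leaves the component at different
vertices, reverse the part of the circuit leading from the exit to the entrance.
\end{proof}

Put $\Delta_i=\frac12\bigl(d_\beta(P_i,P_4)+d_\beta(P_{i+1},P_{i+2})\bigr)$. The
lemma gives
\begin{equation}\label{Fbeta}
 F_i[\beta]=F_i+\Delta_i+\tfrac14\ell(\Gamma_\beta).
\end{equation}

\begin{theorem}\label{betathm}
Assume that $\Gamma$ has no bridge. Then
$F_i[\beta]=\min[F_{i+1}[\beta],F_{i+2}[\beta]]$ holds for all $\bZ$ if and only
if $\delta_i=0$ and $\Delta_1=\Delta_2=\Delta_3$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{Fbeta} and Theorem~\ref{limit}. For necessity let
$i=3$, and work in the plane $\R^3/\R\II$, where no two of the $\be_j$ are
parallel. By Theorem~\ref{limit}~(iii), the translate of the tripod by
$\Delta=(\Delta_1,\Delta_2,\Delta_3)$ lies in
$\R_{\geq0}\be_1\cup\R_{\geq0}\be_2$. This forces $\delta_3=0$, and by symmetry
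we may assume $\Delta=t\be_1$ with $t\geq0$.

Suppose $t>0$. Then also $\delta_2=0$, so there are no two disjoint paths from
$\{P_1,P_4\}$ to $\{P_2,P_3\}$. By Menger's theorem some vertex $v$ lies on all
paths between these sets. Hence
$\Delta_2=\Delta_3=\frac12\sum_ad_\beta(P_a,v)\geq\Delta_1$, which contradicts
$t>0$.
\end{proof}

\begin{example}[Counter example]\label{counter}
The curve of \cite[Example 2.12]{IT} consists of three edges $a,b,c$ of lengths
$15,3,3$, oriented from a vertex $u$ to a vertex $v$. Its basis of cycles is
$B_1=b-a$, $B_2=c-b$, and
$K=\bigl(\begin{smallmatrix}18&-3\\-3&6\end{smallmatrix}\bigr)$. We choose points
different from those used there. Starting from one lift of $u$, go $5$ and $10$
along $a$ to get $P_1$ and $P_2$, go $1$ along $b$ to get $P_3$, and go $1$ along
$c$ to get $P_4$. Then
$$
 \int_u^{P_1}=(-5,0),\quad\int_u^{P_2}=(-10,0),\quad
 \int_u^{P_3}=(1,-1),\quad\int_u^{P_4}=(0,1).
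$$
Linkages of all three types exist. By Theorem~\ref{betathm}, no choice of $i$ and
$\beta$ gives an identity valid for all $\bZ$.

On the other hand, take $\alpha=\beta=(\frac12,0)$ in \cite[Theorem 2.4]{IT}. For
each of the six integrals in its sign rule, the minimizing $\bm$ in
$\Theta[\beta]$ is unique. It is $(-1,0)$ for $\int_{P_1}^{P_4}$, and $(0,0)$ for
$\int_{P_3}^{P_2}$, $\int_{P_3}^{P_1}$, $\int_{P_4}^{P_2}$, $\int_{P_3}^{P_4}$
and $\int_{P_1}^{P_2}$. The signs are thus $(s_1,s_2,s_3)=(-1,1,-1)$, and the
rule selects $i=2$. At $\bZ=(0,1)$ we have
\begin{gather*}
 \Theta(6,0)=\Theta(5,2)=\Theta(0,1)=0,\\
 \Theta(10,2)=-3,\qquad\Theta(11,0)=-2,\qquad\Theta(16,1)=-8,
\end{gather*}
and so $(F_1[\beta],F_2[\beta],F_3[\beta])=(-\frac{13}2,-\frac{11}2,-\frac{13}2)$.
The selected identity fails. Thus the sign rule, which is also that of \cite{II},
must be accompanied by a condition on the position of the points.
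\end{example}

\subsection{The Toda equation before the limit}

Let $\Gamma$ be the compact part of the spectral curve of the ultra-discrete
periodic Toda lattice \cite[\S2.2]{IT}. It is a ladder. Its first rung has length
$L$, and its two rails have a common length $l$. The points used in
\cite[Proposition 2.10]{IT} are its four corners, lifted along the boundary path
$P_1\to P_3\to P_2\to P_4$, whose pieces have lengths $l,L,l$. In the notation of
that paper, $\int_{P_1}^{P_3}=\int_{P_2}^{P_4}=\vec\lambda$ and
$\int_{P_3}^{P_2}=L\be_1\in\R^g$.

\begin{corollary}
For all $\ve>0$ and $\bZ_0\in\R^g$, the function
$T_n^t=\Theta_\ve(\bZ_0-nL\be_1+t\vec\lambda)$ satisfies
$$
 0\leq\min\bigl[2T_n^t,\ T_{n-1}^{t+1}+T_{n+1}^{t-1}+L\bigr]
 -\bigl(T_n^{t-1}+T_n^{t+1}\bigr)<\ve\log2 .
$$
\end{corollary}

\begin{proof}
For $\bZ=\bZ_0-nL\be_1+(t-1)\vec\lambda$, the numbers $F_i^\ve+L+l$ $(i=1,2,3)$
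are $2T_n^t$, $T_{n-1}^{t+1}+T_{n+1}^{t-1}+L$ and $T_n^{t-1}+T_n^{t+1}$. Now use
\eqref{twosided}, where $\delta_3=0$ by Remark~\ref{planar}.
\end{proof}

The bilinear equation of \cite{IT} is the limit $\ve\to0$.

\section{Multisecant relations}

We return to $2k$ points and the functions $h_A$ of \eqref{h}. Their UD-limits
are
$$
 \Phi_A=\Theta\bigl(\bZ+\tfrac12\eta(y_A)\bigr)
 +\Theta\bigl(\bZ-\tfrac12\eta(y_A)\bigr)+\tfrac14\|y_A\|^2 .
$$
Call an inequality \emph{universal} if it holds for all graphs, all marked points
and all values of $\bZ$ and $\ve$. The criterion below is analogous to that of
Danilov, Karzanov and Koshevoy \cite{DKK} for quadratic identities on planar
networks, where only planar matchings occur.

\begin{theorem}\label{multi}
{\rm(i)} For every marked graph and all $\bZ$ and $\ve$, there are $\nu_M\geq0$
such that $h_A=\sum_{M\sim A}\nu_M$ for all $A$.

{\rm(ii)} For real constants $r_A$, the inequality $\sum_Ar_Ah_A\geq0$ is
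universal if and only if $\sum_{A:\,M\sim A}r_A\geq0$ for every perfect matching
$M$.

{\rm(iii)} For a family $\mathcal A$ of $k$-element subsets, the inequality
$\Phi_{A_0}\geq\min_{A\in\mathcal A}\Phi_A$ is universal if and only if every
$M\sim A_0$ satisfies $M\sim A$ for some $A\in\mathcal A$.
\end{theorem}

\begin{proof}
Let $\chi_M$ be the indicator vector of $\{A\mid M\sim A\}$. The cone spanned by
these finitely many vectors is closed. It contains each $w_J$ by
Theorem~\ref{key}~(i) and Lemma~\ref{approx}, and hence contains $(h_A)_A$ by
Lemma~\ref{addition}. This proves (i) and the sufficiency in (ii). The condition
in (iii) then gives $h_{A_0}\leq\sum_{A\in\mathcal A}h_A$, and we let $\ve\to0$.

Conversely, given $M$, take a star with $k$ arms of length $1$, and put the two
points of one pair of $M$ at the end of each arm. Then $\Phi_A$ is the number of
pairs of $M$ contained in $A$ or in its complement, and $h_A=\e^{-\Phi_A/\ve}$.
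So $\Phi_A\geq0$ vanishes exactly when $M\sim A$, and $(h_A)_A\to\chi_M$ as
$\ve\to0$. Both conditions are therefore necessary.
\end{proof}

The next corollary is the counterpart of Gunning's multisecant formula
\cite{Gunning}.

\begin{corollary}
For $1\leq i\leq k+1$ put $A(i)=\{i,k+2,\dots,2k\}$. Then
$h_{A(i)}\leq\sum_{j\neq i}h_{A(j)}$ for each $i$, and the minimum of the
$\Phi_{A(i)}$ is attained at least twice.
\end{corollary}

\begin{proof}
A matching $M\sim A(i)$ pairs $i$ with some $j\leq k+1$, and then $M\sim A(j)$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{key} (orientations and walks)}

We use formal power series in variables $x_e$ $(e\in\cE)$. We write $[\Psi]$ for
the coefficient of $\prod_ex_e^{n_e}$ in $\Psi$, and $\Psi\preceq\Psi'$ if all
coefficients of $\Psi'-\Psi$ are nonnegative. The weight of a walk in $H$ is the
product of the $x_e$ over its steps. The \emph{series} of a set of walks is the
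sum of their weights. Closed walks have a specified starting point. For a
subgraph $\tau$ we put $x^\tau=\prod_{e\in\tau}x_e$. In the superscripts of $G$
and $D$ below, a subgraph stands for its vertex set.

Let $X$ be the symmetric matrix with $X_{uv}=x_e$ if $e=uv$ is an edge, and
$X_{uv}=0$ otherwise. For $U\subset V$ put
$$
 G^U=\bigl(I-X|_{V\setminus U}\bigr)^{-1},\qquad D^U=\det G^U,
$$
and set $G^U_{uv}=0$ if $u$ or $v$ lies in $U$. We omit $U$ when it is empty.
Then $G^U_{uv}$ is the series of the walks from $u$ to $v$ avoiding $U$. By
Cramer's rule,
\begin{equation}\label{cramer}
 D^U=G^U_{vv}\,D^{U\cup\{v\}}\qquad(v\notin U).
\end{equation}
So for $U\subset U'$ the quotient $D^U/D^{U'}$ is a product of series of closed
walks, and has nonnegative coefficients. This applies to $D=D/D^V$.

\begin{lemma}\label{wick}
There is $\kappa>0$ such that, for all $A$,
$$
 O(A)=\kappa\sum_{M\sim A}\Bigl[D\prod_{\{i,j\}\in M}G_{P_iP_j}\Bigr].
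$$
\end{lemma}

\begin{proof}
Let $z_v$ $(v\in V)$ be independent standard complex Gaussian variables. For
small real $x_e$, Wick's formula gives
$$
 \mathbb E\Bigl(\exp\Bigl\{\sum_{e=uv}x_e(\bar z_uz_v+\bar z_vz_u)\Bigr\}
 \prod_{i\in A}z_{P_i}\prod_{i\notin A}\bar z_{P_i}\Bigr)
 =D\sum_{M\sim A}\prod_{\{i,j\}\in M}G_{P_iP_j}.
$$
Taking the coefficient of $\prod x_e^{n_e}$ replaces the exponential by
$\prod_e(\bar z_uz_v+\bar z_vz_u)^{n_e}/n_e!$. Expand this product over the
orientations of the multigraph, with a factor $\bar z_vz_u$ for an edge from $u$
to $v$. The expectation of $z_v^a\bar z_v^b$ is $a!$ if $a=b$, and $0$ otherwise.
So only the orientations counted by $O(A)$ contribute. Each contributes
$\prod_vm_v!/\prod_en_e!$, where $m_v=\lceil\frac12\sum_{e\ni v}n_e\rceil$, and
this number does not depend on $A$.
\end{proof}

Part (i) of Theorem~\ref{key} follows. From now on $k=2$.

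The \emph{loop-erasure} of a walk is the simple path obtained by deleting its
loops in the order in which they close. We need the following standard formula.

\begin{lemma}\label{LE}
Let $\rho=(v_0,\dots,v_r)$ be a simple path, and let $U\subset V$. If $\rho$
avoids $U$, the walks avoiding $U$ with loop-erasure $\rho$ have the series
$x^\rho D^U/D^{U\cup\rho}$. If $\rho\cap U=\{v_r\}$, the same formula gives the
series of the walks stopped at their first visit to $U$ with loop-erasure $\rho$.
\end{lemma}

\begin{proof}
Such a walk is, in a unique way, a closed walk at $v_0$ avoiding $U$, a step to
$v_1$, a closed walk at $v_1$ avoiding $U\cup\{v_0\}$, and so on. In the second
case there is no closed walk at $v_r$. Now apply \eqref{cramer}.
\end{proof}

Let $\mathcal T$ be the set of subtrees of $H$ whose leaves are exactly
$P_1,\dots,P_4$. A tree $\tau\in\mathcal T$ has two branch points $a,b$ of degree
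$3$, or one branch point $a=b$ of degree $4$. Put $G(\tau)=G_{ab}$. The next
lemma is a form of Fomin's identity \cite{Fomin} in which the contribution of the
intersecting walks is explicit and symmetric in the four points.

\begin{lemma}\label{tree}
For $i\in\Z/3\Z$,
$$
 G_{P_{i+1}P_{i+2}}G_{P_iP_4}
 =\sum_{(\rho,\rho')\text{ of type }i}x^\rho x^{\rho'}\frac{D}{D^{\rho\cup\rho'}}
 +\sum_{\tau\in\mathcal T}x^\tau\frac{D}{D^\tau}\,G(\tau).
$$
\end{lemma}

\begin{proof}
Consider walks $\omega$ from $P_{i+1}$ to $P_{i+2}$ and $\omega'$ from $P_i$ to
$P_4$. Let $\rho$ be the loop-erasure of $\omega$. By Lemma~\ref{LE}, the pairs
for which $\omega'$ avoids $\rho$ give the first sum.

Otherwise, cut $\omega'$ at its first visit $a$ to $\rho$, and let $\sigma$ be
the loop-erasure of the initial piece. Read the rest of $\omega'$ backwards from
$P_4$, cut it at its first visit $b$ to $\rho\cup\sigma$, and let $\sigma'$ be
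the loop-erasure of this piece. What remains is an arbitrary walk from $b$ to
$a$. Since the $P_j$ are leaves of $H$, the tree $\tau=\rho\cup\sigma\cup\sigma'$
belongs to $\mathcal T$, and its branch points are $a,b$. Every
$\tau\in\mathcal T$ has exactly one such decomposition. By Lemma~\ref{LE}, the
pairs leading to $\tau$ have the series
$$
 x^\tau\,\frac{D}{D^\rho}\,\frac{D^\rho}{D^{\rho\cup\sigma}}\,
 \frac{D^{\rho\cup\sigma}}{D^\tau}\,G_{ab},
$$
which is the term of $\tau$ in the second sum.
\end{proof}

Fix a linkage $(\rho,\rho')$, and let $S,S'$ be the vertex sets of $\rho,\rho'$.
A \emph{connecting path} is a simple path from $S$ to $S'$ with no inner vertex
in $S\cup S'$. Let $C$ be the series of the closed walks which start at a vertex
of $S$ and reach $S'$ before they return to $S$. Define
\begin{equation}\label{pq}
 p=p(\rho,\rho')=\Bigl[x^\rho x^{\rho'}\frac{D^2}{D^{S\cup S'}}\Bigr],\qquad
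 q=q(\rho,\rho')=2\Bigl[x^\rho x^{\rho'}\frac{D^2}{D^{S\cup S'}}\,C\Bigr].
\end{equation}
Both numbers are nonnegative.

\begin{proposition}\label{crossing}
For every connecting path $\gamma$,
$$
 p+q\leq q\prod_{e\in\gamma}\Bigl(1+\frac2{n_e}\Bigr).
$$
\end{proposition}

\begin{proof}
Step 1: an interpolation between $q$ and $p+q$. The linear functional
$\cL(\Psi)=[x^\rho x^{\rho'}\Psi D^2/D^S]$ is monotone with respect to $\preceq$.
For $U\supset S$, put $Y^U=D^U/D^{U\cup S'}$ if $U\cap S'=\emptyset$, and $Y^U=0$
otherwise. In the first case, \eqref{cramer} expresses $Y^U$ as a product, over
the vertices of $S'$ in a fixed order, of the series of closed walks avoiding $U$
and the earlier vertices. Hence
\begin{equation}\label{Ymono}
 0\preceq Y^{U'}\preceq Y^U\qquad(U\subset U').
\end{equation}
Also by \eqref{cramer},
\begin{equation}\label{Yratio}
 Y^{U\cup\{v\}}\,G^U_{vv}=Y^U\,G^{U\cup S'}_{vv}\qquad(v\notin U\cup S').
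\end{equation}
Write $\gamma=(v_0,\dots,v_r)$ with $v_0\in S$ and $v_r\in S'$, and put
$Y_j=Y^{S\cup\{v_j\}}$. Then $p=\cL(Y_0)$, $q=2\cL(Y_0C)$ and $Y_r=0$. The
numbers
$$
 t_j=q+\cL(Y_0-Y_j)
$$
satisfy $t_0=q$ and $t_r=p+q$. Fix $1\leq j\leq r$, and write $v=v_{j-1}$,
$u=v_j$ and $e=vu$. It suffices to prove
\begin{equation}\label{step}
 \frac{n_e}2\,(t_j-t_{j-1})\leq t_{j-1}.
\end{equation}

Step 2: differentiation in $x_e$. Put $U=S\cup\{v\}$. If $u\notin S'$, let $R$ be
the series of the walks from $u$ which avoid $U$, visit $S'$, and stop at their
first return to $u$ after their first visit to $S'$. Then
$G^U_{uu}=G^{U\cup S'}_{uu}+R\,G^U_{uu}$, and \eqref{Yratio} gives
$$
 Y_{j-1}R=Y^U-Y^{U\cup\{u\}}.
$$
If $u\in S'$, the same equation holds with $R=1$, the series of the walk of
length zero at $u$. In both cases we call the walks counted by $R$ the $R$-walks.
By \eqref{Ymono} we have $Y^{U\cup\{u\}}\preceq Y_j$, so
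\begin{equation}\label{incr}
 t_j-t_{j-1}=\cL(Y_{j-1}-Y_j)\leq\cL(Y_{j-1}R).
\end{equation}

The variable $x_e$ does not occur in $Y_{j-1}R$, because $v\in U$. Nor does it
occur in $x^\rho x^{\rho'}$. Furthermore
$[x_e\,\partial\Psi/\partial x_e]=n_e[\Psi]$ for every $\Psi$, and
$$
 \frac{\partial}{\partial x_e}\log\frac{D^2}{D^S}=4G_{uv}-2G^S_{uv}.
$$
It follows that
\begin{equation}\label{euler}
 \frac{n_e}2\,\cL(Y_{j-1}R)=\cL\bigl(Y_{j-1}x_eR\,G^S_{uv}\bigr)
 +2\cL\bigl(Y_{j-1}x_eR\,(G_{uv}-G^S_{uv})\bigr).
\end{equation}
We shall show that
\begin{align}
 Y_{j-1}x_eR\,G^S_{uv}&\preceq Y_0-Y_{j-1},\label{first}\\
 Y_{j-1}x_eR\,(G_{uv}-G^S_{uv})&\preceq Y_0C.\label{second}
\end{align}
The right side of \eqref{euler} is then at most $t_{j-1}$, and \eqref{step}
follows from \eqref{incr}.

Step 3: proof of \eqref{first}. For $j=1$ both sides vanish, since $v\in S$. Let
$j\geq2$, so that $v\notin S\cup S'$. Let $C'$ be the series of the closed walks
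at $v$ which avoid $S$ and reach $S'$ before they return to $v$. Cut a closed
walk at $v$ which visits $S'$ at its last visit to $v$ before it first reaches
$S'$. This gives $G^S_{vv}=G^{S\cup S'}_{vv}(1+C')$. By \eqref{Yratio},
$Y_0-Y_{j-1}=Y_{j-1}C'$.

Now concatenate the step from $v$ to $u$, an $R$-walk, and a walk from $u$ to $v$
avoiding $S$. The result is counted by $C'$. It determines the pieces, since the
$R$-walk ends at the first visit to $u$ at or after the first visit to $S'$.
Hence $x_eR\,G^S_{uv}\preceq C'$, which proves \eqref{first}.

Step 4: proof of \eqref{second}. For $j=1$ the same concatenation, with an
arbitrary last piece, gives $x_eR\,G_{uv}\preceq C$, as required. Let $j\geq2$.
For $a\in S$ let $W_a$ be the series of the walks from $a$ to $v$ with no inner
vertex in $S\cup\{v\}$. Cut a walk from $u$ to $v$ which visits $S$ at its last
visit to $S$, and again at the next visit to $v$. We get
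$G_{uv}-G^S_{uv}=\sum_{a\in S}G_{ua}W_aG^S_{vv}$. By \eqref{Yratio},
$Y_{j-1}G^S_{vv}=Y_0G^{S\cup S'}_{vv}$. So the left side of \eqref{second} equals
$$
 Y_0\sum_{a\in S}W_a\;G^{S\cup S'}_{vv}\;x_e\;R\;G_{ua}.
$$
Concatenate walks counted by the five factors in the sum, in the order written.
The result is a closed walk at $a$ which reaches $S'$ before it returns to $S$.
Again it determines the pieces. The first ends at the first visit to $v$. Let $s$
be the time of the next visit to $S'$. This visit belongs to the $R$-walk, which
avoids $v$. Thus the second piece ends at the last visit to $v$ before time $s$,
the third is one step, and the fourth ends at the first visit to $u$ at or after
time $s$. The sum is therefore $\preceq C$, which proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key} {\rm(ii)}]
There are two matchings $M\sim A_i$. They pair $4$ with $i+1$ and with $i+2$,
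respectively. By Lemmas~\ref{wick} and \ref{tree},
\begin{equation}\label{Oi}
 \frac{O(A_i)}\kappa=\sum_{j\neq i}\ \sum_{(\rho,\rho')\text{ of type }j}
 p(\rho,\rho')+2\sum_{\tau\in\mathcal T}\Bigl[x^\tau\frac{D^2}{D^\tau}G(\tau)\Bigr].
\end{equation}
A tree with two branch points is, in a unique way, the union of a linkage
$(\rho,\rho')$ of some type and a connecting path $\gamma$. Cut a walk counted by
$C$ after its first step and at its first visit to $S'$, and apply Lemma~\ref{LE}
to the piece in between. This gives
$$
 C=\sum_\gamma x^\gamma\frac{D^{S\cup S'}}{D^{S\cup S'\cup\gamma}}\,
 G(\rho\cup\rho'\cup\gamma),
$$
summed over the connecting paths. So the trees belonging to $(\rho,\rho')$
contribute exactly $q(\rho,\rho')$ to the last term of \eqref{Oi}. Let $q_0\geq0$
be the contribution of the trees with one branch point. We obtain
$$
 \frac1\kappa\bigl(O(A_1),O(A_2),O(A_3)\bigr)
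 =q_0\II+\sum_{j=1}^3\ \sum_{(\rho,\rho')\text{ of type }j}
 \bigl((p+q)\II-p\,\be_j\bigr).
$$
For a linkage of type $j$, apply Proposition~\ref{crossing} to a shortest path
from $\rho$ to $\rho'$ for the lengths $\log(1+2/n_e)$. We get
$p+q\leq\e^{\delta'_j}q$. The corresponding summand is therefore zero or equal to
$(p+q)\bv_j(t)$ with $0\leq t\leq\delta'_j$. By \eqref{mono}, every term lies in
$\cC(\delta'_1,\delta'_2,\delta'_3)$.
\end{proof}

\end{document}
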